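# A short proof of the transient asymptotics of the modified Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Yang and Zhang studied the modified Camassa–Holm equation on a nonzero background in two Painlevé regions and a collisionless shock region. We give a short proof of a corrected form of their theorem, under the same hypotheses, with smaller errors and a larger shock region. The solution is the average of two Schrödinger Green's functions. Both Painlevé formulas then follow from the Marchenko equation and one integration by parts. The shock formula follows from one comparison with an explicit matrix.

## 1. Results

Consider $m_t+((u^2-u_x^2)m)_x=0$, where $m=u-u_{xx}$ and $u\to1$ as $|x|\to\infty$. Following [BKS], replace $u(x,t)$ by $u(x+t,t)$, so that
$$m_t+\big((u^2-u_x^2-1)m\big)_x=0. \tag{1}$$
As in [XYZ], $u$ is a global solution with $m(\cdot,0)>0$ and $m-1\in C([0,\infty);H^{2,1}\cap H^{1,2})$; for existence see [YFL]. Here $f\in H^{j,l}$ means that $(1+|x|)^lf^{(i)}\in L^2$ for $i\le j$. By (1), $m$ stays positive. Put
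$$y=x-\int_x^\infty(m-1),\qquad w=\frac1m,\qquad L^\pm=-4\partial_y^2+q^\pm,\qquad q^\pm=w^2\pm2w_y-1 .$$
By Lemma 1 below, the two equations $L^\pm f=k^2f$ have the same transmission coefficient $T(k)$, and their right reflection coefficients at $t=0$ have the form
$$R^\pm(k)=\overline{r(z)}\,e^{\pm i\arctan k},\qquad k=\tfrac12(z-z^{-1}),\quad z>0. \tag{2}$$
This defines the reflection coefficient $r$, normalised as in [BKS, XYZ]. The usual trace formula expresses $T$ through $|r|$ and the eigenvalues.

For $\gamma\in[-1,1]$, let $v(s;\gamma)$ be the solution of $v''=sv+2v^3$ with $v\sim\gamma\operatorname{Ai}(s)$ as $s\to+\infty$. Let $\xi=x/t$.

**Theorem.** *Fix $C>0$. The following hold uniformly as $t\to\infty$.*

**(a)** *For $|\xi-2|t^{2/3}\le C$, put $s=6^{-1/3}(\xi-2)t^{2/3}$ and $v=v(\cdot\,;r(1))$. Then*
$$u=1-(2/9)^{1/3}\,t^{-2/3}\big(v'(s)+v(s)^2\big)+O(t^{-5/6}).$$

**(b)** *For $|\xi+\frac14|t^{2/3}\le C$, put $s=-(16/3)^{1/3}(\xi+\frac14)t^{2/3}$ and $v=v(\cdot\,;-|r(2+\sqrt3)|)$. Then*
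$$u=1+12^{1/6}\,t^{-1/3}v(s)\sin\Psi+O(t^{-2/3}),$$
$$\Psi=\tfrac{\sqrt3}2t-\sqrt3\,x+\arg r(2+\sqrt3)+2\arg T(\sqrt3)+2\sqrt3\log T(i).$$

**(c)** *Suppose that $|r(1)|=1$ and $r\in H^\sigma$ with $\sigma>5/2$. Fix $C_1>3^{1/3}$, and let $C_1\le(2-\xi)(t/\log t)^{2/3}\le C$. Put*
$$\epsilon=\sqrt{(2-\xi)/3},\qquad \tau=6t\epsilon^3,\qquad c_0=|T'(0)|>0,\qquad X(\lambda)=\sqrt{(\lambda^2-a^2)(\lambda^2-b^2)},$$
*where $0<a<b$ are determined by*
$$a^2+b^2=1,\qquad \tau\int_a^b|X|=-\log(c_0^2\epsilon^2). \tag{3}$$
*Let $\operatorname{dn}$, $K$ and $K'$ have modulus $\sqrt{1-a^2/b^2}$. Then*
$$u=1+\frac{2-\xi}3\Big[b^2\operatorname{dn}^2\Big(K+\frac{K\phi}\pi\Big)-\frac12+O\Big(\frac1{\log t}\Big)\Big],\qquad \phi=\tau\int_0^a|X|+\frac{K'}K\log(ab).$$

### Previous results

The oscillatory sectors were treated in [BKS]. For the three transition regions, the only proof I know is that of Xu, Yang and Zhang [XYZ]. Their errors are at best $O(t^{-31/39})$ in (a) and $O(t^{-14/27})$ in (b). In (c) they take $C_1=2\cdot3^{1/3}$ and give no rate. Later papers on related problems [TT, FWZ] use similar chains of Riemann–Hilbert deformations. The Camassa–Holm analogues of (a) and (b) are in [BIS], and the KdV analogue of (c) is in [DVZ].

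### Corrections

The formulas printed in the arXiv version of [XYZ] cannot be proved as they stand, and I do not claim them.

1. The rays $\xi=2$ and $\xi=-\frac14$ belong to the moving frame (1). In the original frame they are $3$ and $\frac34$.
2. At $y=2t$, the phase in [XYZ] is $-t(z-1)^3+\cdots$, but it is rescaled there as if it were $-6t(z-1)^3$. The same factor $6$ occurs in all three regions. It changes both variables $s$ and the equation for $a,b$.
3. The term $v^2$ is missing from their part (a). It must appear, because the long-wave limit of (1) for $U=u-1$ is the KdV equation $U_t+2U_x+6UU_x+2U_{xxx}=0$. The leading term in (a) is its self-similar solution.

The amplitudes and phases in (b) and (c) also replace the printed ones.

### What is new

Parts (a) and (b) use no Riemann–Hilbert problem, lenses, local parametrices or $\bar\partial$-problem. The Hastings–McLeod case and both signs of $s$ are covered at once. Part (c) keeps the $g$-function of [DVZ], but needs only one conjugation and one small-norm estimate, again with no $\bar\partial$-problem.

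Several ideas are borrowed. The passage to Schrödinger operators is known [HW, XZQ], and the flow of the diagonal Green's function is central in [KV]. The use of the Marchenko equation for asymptotics goes back to [AS]; see [GR] for its Hankel form. Identity (13) is an elementary version of the $\bar\partial$-extension of [DMM]. Eigenvalues are handled as in [GT].

Below, $c>0$ is a small constant, $f^\flat(k)=f(-k)$, $\sigma_j$ are the Pauli matrices, and $\mathcal H^p$ is the Hardy space of the upper half-plane $\mathbb C_+$.

## 2. Reduction to a scalar relation

We use classical scattering theory for real $q$ with $(1+|y|)q\in L^1$ [DT, K].

- The Jost solutions are $f_r=e^{iky/2}M_r$ and $f_l=e^{-iky/2}M_l$, with $M_r\to1$ at $+\infty$ and $M_l\to1$ at $-\infty$. Both $M$'s are analytic in $\mathbb C_+$, continuous on its closure, and equal to $1+O(1/k)$.
- The function $T=ik/W(f_l,f_r)$ is $1+O(1/k)$. It has finitely many simple poles $i\kappa_j$ and is bounded away from them. Here $W$ is the Wronskian.
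- On $\mathbb R$ we have $Tf_l=f_r^\flat+Rf_r$ and $Tf_r=f_l^\flat+R_lf_l$, with $R^\flat=\bar R$, $R_l=-\bar RT/\bar T$ and $|R|^2+|T|^2=1$.
- Away from $0$, the functions $R,R_l$ are $C^1$ and have modulus less than $1$. They and their derivatives are $O(1/k)$ at infinity.

Put
$$\theta(k)=ky-\frac{2kt}{1+k^2},\qquad G^\pm=u\pm u_x,\qquad\text{so that}\quad u=\tfrac12(G^++G^-).$$

**Lemma 1.** *The operators $L^\pm$ have the same $T$, (2) holds, and all $\kappa_j<1$. For each sign,*
$$G=(TM_lM_r)(i),\qquad\text{and also}\qquad x-y=-2\log M_r^-(i). \tag{4}$$
*With $T,R,R_l$ taken at $t=0$, and with constants $C_j$, we have for all $t$*
$$TM_l=M_r^\flat+Re^{i\theta}M_r,\qquad TM_r=M_l^\flat+R_le^{-i\theta}M_l,\qquad M_r(i\kappa_j)=C_je^{-i\theta(i\kappa_j)}M_l(i\kappa_j). \tag{5}$$

*Proof.* In the variables $(y,t)$,
$$x_y=w,\qquad x_t=G^+G^--1,\qquad G^\pm_y=\pm(wG^\pm-1).$$
Thus $e^{\pm x/2}$ solves $L^\pm f=-f$. So does $e^{\mp x/2}G^\pm$, because the Wronskian of these two functions is $\mp1$. One decays at $+\infty$, the other decays at $-\infty$, and their product tends to $1$. This gives (4) and shows that $-1$ is not an eigenvalue.

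Next, $L^\pm+1=(w\pm2\partial_y)(w\mp2\partial_y)\ge0$, so $\kappa_j<1$. The factorisation also gives
$$(w+2\partial_y)f_r^-=(1+ik)f_r^+,\qquad (w+2\partial_y)f_l^-=(1-ik)f_l^+.$$
Hence $T^+=T^-$ and $R^+=R^-\frac{1+ik}{1-ik}$, which is (2).

Finally, $w_t=(G^+G^-)_y=G^+-G^-$, so $q_t=4G_y$ for each sign. As a product of solutions, $G$ satisfies $G_{yyy}=(q+1)G_y+\frac12q_yG$. Therefore $q_t=4G_y$ is the compatibility condition of $Lf=k^2f$ and
$$f_t=\frac{G_yf-2Gf_y}{1+k^2}.$$
Comparison at $y=\pm\infty$ shows that $M_re^{i\theta/2}$ and $M_le^{-i\theta/2}$ solve both equations. This gives (5). ∎

**Lemma 2.** *We have $R\in H^1(\mathbb R)$. If $|R(0)|=1$, then $R(0)=-1$ and $T(k)/k$ has a nonzero limit at $0$ in $\overline{\mathbb C}_+$.*

*Proof.* Only a neighbourhood of $k=0$ matters. Write $f=f_r$, $f_0=f_r|_{k=0}$ and $p=f_0'/f_0$. On a half-line $y\ge y_0\ge1$ we have $|p|\lesssim\int_y^\infty|q|$. Since $y^2q\in L^2$, Hardy's inequality gives $yp\in L^2$ there.

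Put $h=2(f'-pf)/(ik)$ and $\alpha_\pm=\frac12(f\pm h)e^{\mp iky/2}$. Then
$$\alpha_\pm'=pe^{\mp iky}\alpha_\mp,\qquad (\alpha_+,\alpha_-)\to(1,0)\quad(y\to+\infty).$$
Up to sign, the $n$th term of the Volterra series at $y_0$ is
$$\int_{y_0<y_1<\dots<y_n}p(y_1)\cdots p(y_n)\,e^{ik(y_n-y_{n-1}+\cdots\pm y_1)}.$$
The alternating sum lies in $[0,y_n]$. By Plancherel in $y_n$ and Minkowski's inequality, this term has $H^1$ norm $\lesssim\|yp\|_2\|p\|_1^{n-1}/(n-1)!$ (compare [Z]). So at $y_0$,
$$(f,f')=A(k)(f_0,f_0')+k\,\mathbf b(k),\qquad A,\mathbf b\in H^1_{\rm loc}.$$
The transfer matrix is entire in $k$, so this form persists at $y=0$. The same argument applies to $f_l$.

Now $R=-W(f_l,f_r^\flat)/W(f_l,f_r)$. Both Wronskians have the form $W_0A_1(k)+kA_2(k)$, where $A_j\in H^1_{\rm loc}$ and $W_0$ is their common value at $0$. If $W_0\ne0$, all the claims follow. If $W_0=0$, cancel $k$. The new denominator is continuous and has modulus $1/|T|\ge1$. Hence $R\in H^1_{\rm loc}$ and $|R(0)|<1$. ∎

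Fix one of the two signs, and let $B=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}$. Define

| Region | $\mu$ | $\nu$ | $S$ | $\chi$ |
|---|---|---|---|---|
| (a), (c) | $M_r/B$ | $BTM_l$ | $RB^2$ | $\theta$ |
| (b) | $M_l$ | $TM_r$ | $R_l$ | $-\theta$ |

In both rows $S\in H^1$; for $R_l$, apply Lemma 2 to $q(-y)$. Lemma 1 becomes
$$\nu=\mu^\flat+\rho\mu\ \text{ on }\mathbb R,\qquad \rho=Se^{i\chi},\qquad G=\mu(i)\nu(i). \tag{6}$$
One of $\mu,\nu$ is analytic in $\mathbb C_+$. The residue of the other at $i\kappa_j$ is $\varepsilon_j$ times the value of the analytic one, where
$$|\varepsilon_j|\lesssim\exp\Big(\kappa_j\Big(y-\frac{2t}{1-\kappa_j^2}\Big)\Big)\lesssim e^{-ct}. \tag{7}$$

**From $y$ to $x$.** In each region we treat $x$ as a parameter and allow every $y$ with $|y-x|\le C'$. We shall find that $\mu(i),\nu(i)\to1$. By (4), $x(y,t)-y$ then tends to a constant independent of $C'$. For large $C'$, the intermediate value theorem shows that the true value $y(x,t)$ is among those allowed.

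## 3. The Painlevé regions

In this section, unmarked norms and the bilinear pairing $\langle\cdot,\cdot\rangle$ refer to $L^2(0,\infty)$. Write $\hat\Phi(k)=\int_0^\infty\Phi(z)e^{ikz}dz$.

### 3.1 The Marchenko equation

Put
$$\Lambda(f)=\frac1{2\pi}\int_{\mathbb R}\rho f\,dk,\qquad F(z)=\Lambda(e^{ikz}),$$
the latter in the $L^2$ sense. Let $\Gamma$ be the operator with kernel $F(z+z')$. Then
$$\langle F,f\rangle=\Lambda(\hat f),\qquad \langle\Gamma f,g\rangle=\Lambda(\hat f\hat g),\qquad \|\Gamma\|\le\|S\|_\infty. \tag{8}$$

Write $\mu$, minus its principal parts, as $1-\hat\Phi$. By (6) and (7), all principal parts have $L^2(\mathbb R)$ norm $\lesssim e^{-ct}(1+\|\Phi\|)$. Take the Fourier transform of (6), and its Cauchy integrals at $\pm i$. Up to errors of that size, this gives
$$(1+\Gamma)\Phi=F,\qquad \mu(i)=1-I_0-I_1,\qquad \nu(i)=1+I_0-I_1, \tag{9}$$
where
$$I_j=\Lambda\big(\omega_j(1-\hat\Phi)\big),\qquad \omega_j=\frac{(ik)^j}{1+k^2}.$$
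We show below that $\|\Gamma\|\le1-c$. The errors are then $O(e^{-ct})$, and we omit them. Thus
$$G=(1-I_1)^2-I_0^2. \tag{10}$$

### 3.2 One linear estimate

Define the scales and the degenerate stationary points $k_*$ as follows.

- In (a): $\epsilon=(6t)^{-1/3}$, $s=\epsilon(y-2t)$ and $k_*=0$.
- In (b): $\epsilon=(16/(3t))^{1/3}$, $s=-\epsilon(y+t/4)$ and $k_*=\pm\sqrt3$.

Then $s$ is bounded. Let $D(k)=\min(1,\operatorname{dist}(k,\{k_*\}))$. We have
$$\theta'=y-2t+\frac{2tk^2(k^2+3)}{(1+k^2)^2}=y+\frac t4-\frac{t(k^2-3)^2}{4(1+k^2)^2},\qquad \operatorname{Im}\theta(k+i\eta)=\eta\theta'(k)+O(t\eta^3). \tag{11}$$
Hence, for real $k$, $0\le\eta\le\epsilon$ and $|\epsilon\ell|\le\frac12$,
$$|e^{i\chi(k+i\eta)}|\lesssim e^{-ct\eta D(k)^2},\qquad \chi(k_*+\epsilon\ell)=\chi(k_*)+s\ell+\tfrac13\ell^3+O(\epsilon|\ell|^4). \tag{12}$$
Define the model functionals
$$\Lambda_{k_*}(f)=\frac{\rho(k_*)}{2\pi}\int_{\operatorname{Im}k=\epsilon}e^{i(s\ell+\ell^3/3)}f(k)\,dk,\qquad \ell=\frac{k-k_*}\epsilon .$$
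They satisfy $\Lambda_{k_*}(e^{ikz})=\epsilon\rho(k_*)e^{ik_*z}\operatorname{Ai}(s+\epsilon z)$.

**Lemma 3.** *Let $\|f\|_{\mathcal H^p}\le1$. Suppose either that $\omega=1$, $j=0$, $p\in\{1,2\}$, or that $\omega=\omega_j$, $j\in\{0,1\}$, $p\in\{2,\infty\}$. Then*
$$\Lambda(\omega f)=\Lambda_0\big((ik)^jf\big)+O(\epsilon^{j+3/2-1/p})\quad\text{in (a)},$$
$$\Lambda(\omega f)=\sum_{k_*}\omega(k_*)\Lambda_{k_*}(f)+O(\epsilon^{2-1/p})\quad\text{in (b)}.$$

*Proof.* Put $g=e^{i\chi}\omega f$. Since $\partial_\eta g(k+i\eta)=i\partial_kg(k+i\eta)$, integration by parts gives
$$\int Sg\,dk=\int S(k)g(k+i\epsilon)\,dk+i\int_0^\epsilon\!\!\int S'(k)g(k+i\eta)\,dk\,d\eta. \tag{13}$$

Consider the first term on the right. By (12), the part with $D\ge\frac14$ is exponentially small, as is the corresponding part of the model. Near $k_*$, the difference $S(k)-S(k_*)$ is $O(|k|^{1/2})$ in (a) and $O(|k-k_*|)$ in (b). So the integrand differs from that of the model by $O(\epsilon^{j+1/2}e^{-c|\ell|^2}|f|)$ in (a), and by $O(\epsilon e^{-c|\ell|^2}|f|)$ in (b). Hölder's inequality supplies the remaining factor $\epsilon^{1-1/p}$.

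For the second term in (a), use $S'\in L^2$. By (12), for $p=1,2,\infty$ respectively,
$$\|g(\cdot+i\eta)\|_{L^2(\mathbb R)}\lesssim\ \eta^{-1/2},\qquad (t\eta)^{-j/2},\qquad (t\eta)^{-j/2-1/4}.$$
Since $t\asymp\epsilon^{-3}$, integration in $\eta$ gives the claim.

In (b), the same argument bounds the part with $D\ge\frac14$ by $t^{-1/2}$ if $p=1$, and by $t^{-1}$ otherwise. On the rest $S'$ is bounded, and Hölder's inequality gives $\int_0^\epsilon(t\eta)^{-(1-1/p)/2}d\eta\lesssim\epsilon^{2-1/p}$. ∎

Let $F_0(z)=\sum_{k_*}\Lambda_{k_*}(e^{ikz})$, and let $\Gamma_0$ have kernel $F_0(z+z')$. By (8) and Lemma 3,
$$\|\Gamma-\Gamma_0\|+\epsilon^{-1/2}\|F-F_0\|\lesssim\begin{cases}\epsilon^{1/2}&\text{in (a)},\\ \epsilon&\text{in (b)}.\end{cases} \tag{14}$$

### 3.3 The Airy equation

Let $\mathsf a(z)=\gamma\operatorname{Ai}(s+z)$ with $\gamma\in[-1,1]$, and let $A$ have kernel $\mathsf a(z+z')$. We use the following classical facts [TW]: $\|A\|<1$, and $P=(1-A^2)^{-1}\mathsf a$ satisfies
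$$P(0)=v(s;\gamma),\qquad \partial_s\langle\mathsf a,P\rangle=-v^2.$$
Put $Q=-AP$ and $\varphi=P+Q$. Then $P+AQ=\mathsf a$ and $(1+A)\varphi=\mathsf a$. These functions and their derivatives decay exponentially, locally uniformly in $s$.

Differentiate $(1+A)\varphi=\mathsf a$ in $s$ and in $z$, and subtract. This gives $(1+A)\partial_s\varphi=\varphi'$. At $z=0$,
$$\partial_s\varphi(0)=\varphi'(0)-\langle\varphi,\varphi'\rangle=\varphi'(0)+\tfrac12\varphi(0)^2.$$
Since $\varphi(0)=v-\langle\mathsf a,P\rangle$, we obtain
$$2\varphi'(0)+\varphi(0)^2=2(v'+v^2). \tag{15}$$

### 3.4 Proof of (a)

Take $\gamma=S(0)=r(1)$. The operator $\Gamma_0$ is a dilation of $A$, so $\|\Gamma\|\le1-c$ by (14). The function $\Phi_0=\epsilon\varphi(\epsilon z)$ solves $(1+\Gamma_0)\Phi_0=F_0$ and has norm $O(\epsilon^{1/2})$. Hence $\|\Phi-\Phi_0\|\lesssim\epsilon$.

Apply Lemma 3 with $f=1$ and with $f=\hat\Phi$. Since $\|F_0^{(j)}\|\lesssim\epsilon^{j+1/2}$,
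$$I_j=F_0^{(j)}(0)-\langle F_0^{(j)},\Phi_0\rangle+O(\epsilon^{j+3/2})=\epsilon^{j+1}\varphi^{(j)}(0)+O(\epsilon^{j+3/2}).$$
By (10) and (15), both $G^+$ and $G^-$ equal $1-2\epsilon^2(v'+v^2)+O(\epsilon^{5/2})$. Replacing $y$ by $x$ changes $s$ by $O(\epsilon)$. ∎

### 3.5 Proof of (b)

By (2) and $R_l=-\bar RT/\bar T$, for $L^\pm$ we have $\rho(\sqrt3)=\gamma e^{i\psi}$, where
$$\gamma=-|r(2+\sqrt3)|,\qquad \psi=\tfrac{\sqrt3}2t-\sqrt3\,y+\arg r(2+\sqrt3)+2\arg T(\sqrt3)\mp\tfrac\pi3 .$$
Thus $F_0=2\epsilon\cos(\sqrt3z+\psi)\,\mathsf a(\epsilon z)$.

Estimate (14) also applies to a smooth, compactly supported $\tilde S$ with $\tilde S(\pm\sqrt3)=S(\pm\sqrt3)$ and $|\tilde S|\le|\gamma|$. This has the same model $\Gamma_0$. So (8) gives $\|\Gamma\|\le|\gamma|+O(\epsilon)\le1-c$.

Put
$$\Phi_0=2\epsilon\big[\cos(\sqrt3z+\psi)P(\epsilon z)+\cos(\sqrt3z)Q(\epsilon z)\big].$$
Expand the products of cosines in $(1+\Gamma_0)\Phi_0-F_0$. The terms that do not oscillate in the integration variable cancel, because $P+AQ=\mathsf a$ and $Q+AP=0$. The others are $O(\epsilon^2e^{-\epsilon z})$, by one integration by parts. Hence $\|\Phi-\Phi_0\|\lesssim\epsilon^{3/2}$.

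The same expansion gives
$$\Lambda_{\pm\sqrt3}(1-\hat\Phi)=\epsilon\big(e^{\pm i\psi}P(0)+Q(0)\big)+O(\epsilon^2).$$
Since $\omega_1(\pm\sqrt3)=\pm i\sqrt3/4$, Lemma 3 yields
$$I_0=O(\epsilon),\qquad I_1=-\tfrac{\sqrt3}2\epsilon v\sin\psi+O(\epsilon^2),\qquad G=1+\sqrt3\,\epsilon v\sin\psi+O(\epsilon^2).$$
By (4) and (9), $y=x-2\log T(i)+O(\epsilon)$, so $\psi=\Psi\mp\frac\pi3+O(\epsilon)$. Averaging over the two signs gives the amplitude $\frac{\sqrt3}2\epsilon=12^{1/6}t^{-1/3}$. ∎

## 4. The shock region

Now $\epsilon$ and $\tau$ are as in (c), so $\tau\asymp\log t$. Put $k=\epsilon\lambda$ and $\vartheta=\lambda^3/3-\lambda/2$. Then $\theta=\tau\vartheta+O(\epsilon)$ for bounded $\lambda$.

We write $\approx$ for equality up to $O(t^{-c})$. Such errors absorb every power of $\tau$. For this reason the non-analyticity of $S$ costs nothing when $\lambda$ is bounded.

The integral
$$J=\int_a^b|X|=\int_0^1(\lambda^2-\lambda^4-a^2b^2)_+^{1/2}d\lambda$$
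decreases from $\frac13$ to $0$ as $a$ increases from $0$ to $2^{-1/2}$. Equation (3) requires $J=3^{-1/2}(2-\xi)^{-3/2}t^{-1}\log t+o(1)$. Since $C_1>3^{1/3}$, it determines $a$ uniquely, within a compact subset of $(0,2^{-1/2})$. All estimates below are uniform on that set.

### 4.1 Conjugation

Take $X\sim\lambda^2$, cut along the gaps $\pm[a,b]$. Then $X=-|X|$ on $(-a,a)$, and $X_+=\pm i|X|$ on $\pm(a,b)$. Let $g=\vartheta+O(1/\lambda)$ be the odd primitive of $X$ on $\mathbb C\setminus[-b,b]$. Then $g_+(0)=-iJ$ and $g(b)=-\int_0^a|X|$.

Put $\Delta=\frac\pi2-\frac{K'}K\log(ab)$ and
$$d(\lambda)=-\frac{X(\lambda)}\pi\int_{-b}^b\frac{n(\zeta)\,d\zeta}{|X(\zeta)|(\zeta-\lambda)},\qquad n(\zeta)=\begin{cases}\log\zeta^2,&|\zeta|<a,\\ \Delta,&a<|\zeta|<b.\end{cases}$$
We use the classical integrals (see [GRy, §4.242] for the last)
$$b\int_a^b\frac1{|X|}=K,\qquad b\int_0^a\frac1{|X|}=K',\qquad b\int_0^a\frac{\log\zeta^2}{|X|}=K'\log(ab)-\frac\pi2K.$$
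They give $\int n/|X|=0$, so $d=O(1/\lambda)$. The function $d$ is odd and is bounded away from $0$. Since $\operatorname{Im}d_+=\log\lambda^2$ on $(-a,a)$, reflection shows that $\operatorname{Im}d-\log|\lambda|^2$ is bounded near $0$ in $\mathbb C_+$.

Set $h=\tau g+d$ and $\Omega=\frac\pi2-\phi$. On $\mathbb R$ we have $h_-=\overline{h_+}$, and
$$\operatorname{Im}h_+=\log(c_0^2\epsilon^2\lambda^2)\ \text{ on }(-a,a),\qquad \operatorname{Re}h=\pm\Omega\ \text{ on }\pm(a,b),\qquad \operatorname{Im}h=0\ \text{ for }|\lambda|>b.$$

With $\delta=e^{i(\tau\vartheta-h)/2}$, define the row vector
$$Z=(\nu/\delta,\ \mu\delta)\ \text{ in }\mathbb C_+,\qquad Z(-\lambda)=Z(\lambda)\sigma_1 .$$
It is bounded near $0$, because $\nu=O(k)$ by Lemma 2. It tends to $(1,1)$ at infinity, and $G=Z_1Z_2$ at $\lambda=i/\epsilon$. By (6), $Z_+=Z_-V$ on $\mathbb R$, where
$$V=\begin{pmatrix}(1-|S|^2)e^{-\operatorname{Im}h_+}&-\bar\rho\,e^{i\tau\vartheta-i\operatorname{Re}h}\\ \rho\,e^{-i\tau\vartheta+i\operatorname{Re}h}&e^{\operatorname{Im}h_+}\end{pmatrix}.$$

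By (2), $S\in H^\sigma$, so $S$ has a Hölder continuous second derivative. Lemma 2 then gives $S(0)=-1$ and $1-|S|^2=c_0^2k^2(1+O(|k|^c))$. Hence, for $|\lambda|\le2$,
$$V\approx\begin{pmatrix}c_0^2\epsilon^2\lambda^2e^{-\operatorname{Im}h_+}&e^{-i\operatorname{Re}h}\\-e^{i\operatorname{Re}h}&e^{\operatorname{Im}h_+}\end{pmatrix}. \tag{16}$$
The upper left entry is $1$ for $|\lambda|<a$, and otherwise is $O(\exp(-\tau\int_a^{\min(|\lambda|,b)}|X|))$. The lower right entry is $1$ for $|\lambda|>b$, and otherwise is $O(\exp(-\tau\int_{\max(|\lambda|,a)}^b|X|))$.

### 4.2 The elliptic model

We construct a matrix $N$, analytic off the gaps, with $N(\infty)=I$ and
$$N_+=N_-\begin{pmatrix}0&e^{\mp i\Omega}\\-e^{\pm i\Omega}&0\end{pmatrix}\quad\text{on }\pm(a,b). \tag{17}$$

Put $\varkappa=iK'/K$ and $U(\lambda)=\frac{ib}{2K}\int_\lambda^\infty d\zeta/X$. This odd function maps the cut sphere onto the cylinder $|\operatorname{Im}U|<\frac12\operatorname{Im}\varkappa$, taken modulo $1$. On $(a,b)$,
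$$U_\pm=\tfrac\varkappa2\pm p,\qquad \lambda=b\operatorname{dn}(2Kp),\qquad 0<p<\tfrac12 .$$
Let $\Theta(U)=\sum_ne^{\pi i\varkappa n^2+2\pi inU}$ and $E(U)=\Theta(U)\Theta(U+\frac12)$. The function $E$ has no zeros in the open cylinder. It is positive on $\mathbb R$ and on the lines $\operatorname{Re}U=\pm\frac14$. For real $\alpha$, put
$$\psi_\alpha(U)=\frac{\Theta(U+\alpha)}{\Theta(\alpha)}\sqrt{\frac{E(0)}{E(U)}}.$$
Use $\Theta(p+\frac\varkappa2)=e^{-2\pi ip}\Theta(p-\frac\varkappa2)$, and fix the sign of the root at $p=\pm\frac14$. This gives
$$\psi_\alpha(p+\tfrac\varkappa2)=\mp ie^{-2\pi i\alpha}\psi_\alpha(p-\tfrac\varkappa2)\qquad(0<\pm p<\tfrac12). \tag{18}$$

Take $\alpha=-\phi/(2\pi)$, and define $N$ by
$$(1,1)N=\big(\psi_\alpha(-U),\psi_\alpha(U)\big),\qquad (1,-1)N=\big(\psi_{\alpha+1/2}(-U),-\psi_{\alpha+1/2}(U)\big).$$
Then $N(-\lambda)=\sigma_1N(\lambda)\sigma_1$, and (18) gives (17). Uniformly in $\alpha$, the matrix $N$ is bounded apart from fourth-root singularities at $\pm a,\pm b$. Liouville's theorem gives $\det N=1$.

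Likewise $X\psi_\alpha(-U)\psi_\alpha(U)$ is entire and even, so it equals $\lambda^2-\lambda_*^2$. It vanishes at $U=\frac\varkappa2+\frac12-\alpha$. Therefore $\lambda_*=b\operatorname{dn}(K+K\phi/\pi)$, and
$$\psi_\alpha(-U)\psi_\alpha(U)\big|_{\lambda=i/\epsilon}=1+\epsilon^2(\lambda_*^2-\tfrac12)+O(\epsilon^4). \tag{19}$$

### 4.3 The comparison matrix

Let $S_\epsilon$ be $S$ with its Fourier transform cut off to $[-1/\epsilon,1/\epsilon]$. Then
$$\|S-S_\epsilon\|_{L^\infty}+\|S-S_\epsilon\|_{L^2(d\lambda)}\lesssim\epsilon^{\sigma-1/2}. \tag{20}$$
In the strip $|\operatorname{Im}k|\le\epsilon$, the functions $S_\epsilon$ and $S_\epsilon'$ are uniformly bounded. So are the $L^2(dk)$ norms of $S_\epsilon$ on horizontal lines. Put
$$\beta=S_\epsilon e^{i\theta}\delta^{-2},\qquad \hat h=-h\pm i\log(c_0^2\epsilon^2\lambda^2)\ \text{ in }\mathbb C_\pm .$$

Fix a small $\eta>0$, and draw squares of half-side $\eta$ centred at $\pm a,\pm b$. We define a matrix $\Pi$ with $\Pi(-\lambda)=\sigma_1\Pi(\lambda)\sigma_1$. In $\mathbb C_+$ outside the squares, $\Pi=N$ except in the following sets:

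- $\Pi=N\begin{pmatrix}1&0\\\beta&1\end{pmatrix}$ in the outer lenses $|\operatorname{Re}\lambda|>b+\eta$, $\operatorname{Im}\lambda<\eta$;
- $\Pi=N\begin{pmatrix}1&e^{i\hat h}\\0&1\end{pmatrix}$ in the inner lens $|\operatorname{Re}\lambda|<a-\eta$, $\operatorname{Im}\lambda<\eta$;
- $\Pi=N\begin{pmatrix}1&\varepsilon_j\delta^2/(k-i\kappa_j)\\0&1\end{pmatrix}$ for $k$ in a small fixed disc around $i\kappa_j$.

In the squares we use Airy functions in the standard way. Let $Y^\pm(\zeta)=\sqrt\pi(\operatorname{Bi}\pm i\operatorname{Ai})(-\zeta)$, and let $\mathbf Y$ be the Wronskian matrix of $(Y^-,Y^+)$. Put
$$\mathbf A=\mathbf Y\begin{pmatrix}1&0\\-1&1\end{pmatrix}\text{ in }\mathbb C_+,\qquad \mathbf A=\mathbf Y\begin{pmatrix}1&-1\\0&1\end{pmatrix}\text{ in }\mathbb C_-,\qquad \mathbf A_0=\zeta^{-\sigma_3/4}\begin{pmatrix}1&1\\-i&i\end{pmatrix}e^{-i\pi\sigma_3/4}.$$
By the classical Airy asymptotics, the expansion
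$$\mathbf A_0\big(I+O(\zeta^{-3/2})\big)e^{-\frac23i\zeta^{3/2}\sigma_3} \tag{21}$$
holds for $\mathbf Y$ when $|\arg\zeta|\le\frac\pi2$, and for $\mathbf A$ when $\frac\pi8\le|\arg\zeta|\le\pi$.

In the square at $b$, define the conformal coordinate $\zeta$ by $\frac43\zeta^{3/2}=\tau\int_b^\lambda X$. The function $\tilde d=h-\frac43\zeta^{3/2}$ has bounded imaginary part, and $\tilde d_++\tilde d_-=2\Omega$ on the gap. Set
$$\Pi=\big[Ne^{-i\tilde d\sigma_3/2}\mathbf A_0^{-1}\big]\,\mathbf A\,e^{ih\sigma_3/2}. \tag{22}$$
Both $Ne^{-i\tilde d\sigma_3/2}$ and $\mathbf A_0$ have the jump $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the gap. The bracket is therefore analytic, its singularity at $b$ being removable. Hence $\det\Pi=1$ and $\Pi=O(\tau^{1/3})$ in the square. On the real axis,
$$\Pi_-^{-1}\Pi_+=e^{-ih_-\sigma_3/2}\begin{pmatrix}0&1\\-1&1\end{pmatrix}e^{ih_+\sigma_3/2}\approx V$$
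by (16). In the adjacent lens, $\beta\approx-e^{ih}$. So (21) shows that (22) matches the outside definition on the boundary of the square, up to $O(1/\tau)$.

In the square at $-a$, use the same construction with $\Pi,N,V$ conjugated by $\sigma_2$, with $\hat h$ in place of $h$, and with $\frac43\zeta^{3/2}=-\tau\int_{-a}^\lambda X$. These substitutions turn (16), (17) and the inner lens factor into the corresponding objects at $b$. Symmetry defines $\Pi$ everywhere else.

### 4.4 Proof of (c)

The vector $\mathcal E=Z\Pi^{-1}$ has no poles and satisfies $\mathcal E(-\lambda)=\mathcal E(\lambda)\sigma_1$. Write its jump as $I+\mathcal W$, on a contour $\Sigma$.

We first bound the jump on the horizontal lens edges. We have $\operatorname{Re}X<0$ in the inner lens and $\operatorname{Re}X>0$ in the outer ones. Integrating $g'=X$ vertically gives $|e^{i\hat h}|\lesssim e^{-c\tau}$ on the inner edge, and $|\beta|\lesssim|S_\epsilon|e^{-c\tau}$ on bounded parts of the outer edges. For large $|\lambda|$, use (11) and the boundedness of $g-\vartheta$. Altogether, on the outer edges,
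$$|\beta|\lesssim|S_\epsilon|\exp\big(-c\tau\min(|\lambda|^2,\epsilon^{-2})\big).$$

Let $\Sigma_2$ consist of the real half-lines $|\lambda|>b+\eta$, the circles around the poles, and the lens edges with $|\operatorname{Re}\lambda|>1/\epsilon$. Let $\Sigma_1$ be the rest of $\Sigma$. By (7), (16), (20) and the estimates above,
$$|\mathcal W|\lesssim\tau^{-1}e^{-|\lambda|}\ \text{ on }\Sigma_1,\qquad \|\mathcal W\|_{L^2\cap L^\infty(\Sigma_2)}\lesssim\epsilon^{\sigma-1/2}.$$

For fixed $t$, the function $\mathcal E-(1,1)$ is bounded. At infinity it is $O(1/\lambda)$, apart from lens terms that are uniformly square integrable on horizontal lines. Cauchy's formula therefore gives
$$\mathcal E(\lambda)=(1,1)+\frac1{2\pi i}\int_\Sigma\frac{\mathcal E_-\mathcal W}{\zeta-\lambda}\,d\zeta .$$
The contour lies on a bounded number of lines and circles, so its Cauchy operators are uniformly bounded on $L^2$. Taking boundary values gives $\|\mathcal E_--(1,1)\|_2\lesssim1/\tau$.

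Now take $\lambda=\pm i/\epsilon$, which is at distance $\gtrsim1/\epsilon$ from $\Sigma$. By Cauchy–Schwarz, $\Sigma_2$ contributes $O(\epsilon^\sigma)$. On $\Sigma_1$, use $(\zeta-\lambda)^{-1}=-\lambda^{-1}+O(\epsilon^2|\zeta|)$. We obtain
$$\mathcal E(\pm i/\epsilon)=(1,1)\pm\epsilon(e_1,e_2)+O(\epsilon^2/\tau),\qquad e_j=O(1/\tau).$$
The symmetry of $\mathcal E$ forces $\epsilon(e_1+e_2)=O(\epsilon^2/\tau)$.

At $\lambda=i/\epsilon$ we have $\Pi=N=I+O(\epsilon)$ and $\delta\to1$. Hence $\mu(i),\nu(i)\to1$, as required in Section 2. By (19),
$$G=Z_1Z_2=1+\epsilon^2\big(\lambda_*^2-\tfrac12\big)+O(\epsilon^2/\tau).$$
The right side is the same for $G^+$ and $G^-$, because it depends on the initial data only through $c_0$. This proves (c). ∎
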